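\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bW}{\mathbf W}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
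\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Quantization of arbitrary classical $r$-matrices with spectral
parameters\\ in finite-dimensional representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every meromorphic matrix solution of the classical
Yang--Baxter equation is a direct summand of the classical limit of a
finite-dimensional solution of the quantum Yang--Baxter equation. Nothing
is assumed about the underlying Lie algebra, non-degeneracy, unitarity, the
order of the poles or the difference property. The quantum $R$-matrix is a
formal series in Planck's constant. Under a nilpotency condition we obtain
a polynomial instead. The proof rests on an analogue of Ado's theorem for
the quantized current algebra of the $r$-matrix.
\end{abstract}

\section{Introduction}

The Algebraic Bethe Ansatz starts from a solution of the quantum
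Yang--Baxter equation
\begin{equation}
\label{qybe}
  R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad R_{ij}=R(x_i,x_j),
\end{equation}
in matrices of finite size. For the Yangian $Y(\ssl_2)$ such solutions can
be derived from a twist. Building on the work of Maillet and Sanchez de
Santos~\cite{MS} and Terras~\cite{Te}, Pfeiffer~\cite{Pf} calculated a
factorizing twist $F$ for all highest weight evaluation representations and
obtained their $R$-matrices as $F_{21}^{-1}F_{12}$. He proposed to carry
this over to other Lie algebras and to trigonometric $R$-matrices.

Any such programme meets a problem which is invisible for $\ssl_2$: the
representations may not exist. If $R=1+hr+O(h^2)$, then $r$ satisfies the
classical Yang--Baxter equation
\begin{equation}
\label{cybe}
  [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0 .
\end{equation}
This equation makes sense in a Lie algebra, and hence in all its
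representations. Drinfel'd found, however, that the adjoint representation
of a simple Lie algebra other than $\ssl_n$ extends to the Yangian only
after a trivial representation has been added to it~\cite{Dr85}. In gauge
theory this is the anomaly of a Wilson line~\cite{CWY}. The existence
question therefore reads as follows. Can every classical $r$-matrix be
quantized by matrices of finite size if its representation may be enlarged?

Without spectral parameters, Etingof and Kazhdan showed that the answer is
positive and that no enlargement is needed~\cite{EK1}. With a spectral
parameter they quantized $r$ to a bilinear form on an infinite-dimensional
Hopf algebra~\cite{EK3}. This gives matrices only if that Hopf algebra has
suitable finite-dimensional comodules. For non-degenerate solutions in
simple Lie algebras one can appeal to the classification of Belavin and
Drinfel'd~\cite{BD}, to the representations of Yangians and quantum affine
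algebras, and to the quantization of twists~\cite{Ha}. Yangians of some
non-semisimple Lie algebras have been studied in~\cite{LA,AN}. No
classification is available for arbitrary solutions of~\eqref{cybe}.

In this paper we answer the question for all solutions. Given any
meromorphic solution $r(x,y)$ on a finite-dimensional space $V$, we
construct, locally in the spectral parameters, a solution of~\eqref{qybe}
on a finite-dimensional space $V\oplus V'$ whose leading term is $r$ in the
representation $V\oplus V'$. If $r$ depends only on $x-y$, the coefficients
of $R$ are polynomials in the derivatives of $r$, so that they are
rational, trigonometric or elliptic whenever $r$ is. This is our main
result, Theorem~\ref{thm_main}.

In this generality $R$ is a formal series in Planck's constant, and we do
not prove convergence. Our second result, Theorem~\ref{thm_poly}, gives a
class of $r$-matrices for which the series terminates. It includes Yang's
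$r$-matrix $\Omega/(x-y)$ for every Lie algebra without simple ideals which
has an invariant scalar product.

The method is to split the current algebra generated by $r$ into two
ideals. The first is of the form $\fs[[t]]$ with $\fs$ semisimple, and can
be treated by obstruction theory. The second may be very complicated, but
its cobracket respects a suitable filtration. Ado's theorem, applied to a
subquotient of the Drinfel'd double, then yields modules which can be
quantized.

Section~\ref{sect_prep} collects what we use from Etingof--Kazhdan theory
and introduces the current algebra. Its decomposition is derived in
Section~\ref{sect_decomp}. The modules for the two parts are constructed in
Sections~\ref{sect_tame} and~\ref{sect_simple}. In Section~\ref{sect_R} we
obtain the $R$-matrix from a factorizing twist and prove both results.
Section~\ref{sect_conclusion} lists some open questions.

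\section{Preliminaries}
\label{sect_prep}

\subsection{Quantization of dimodules}

Let $k$ be a field of characteristic zero. Our Lie bialgebras $(L,\delta)$
are full duals $L=\fa^*$ of ordinary Lie bialgebras $\fa$, with the
linearly compact topology. Their subspaces are understood to be closed,
their maps continuous and their tensor products completed. In all our
examples the open ideals form a basis of neighbourhoods of zero. We write
$D=\fa\oplus L$ for the Drinfel'd double and $c\in L\otimes\fa$ for its
canonical element, so that $\delta(f)=[f\otimes1+1\otimes f,c]$.

\begin{definition}
A vector in an $L$-module is \emph{smooth} if an open subspace of $L$
annihilates it. A \emph{dimodule} is a $D$-module $M$ all of whose vectors
are smooth.
\end{definition}

The smooth vectors of any $D$-module form a dimodule, because the bracket
with a fixed element of $D$ is continuous. A dimodule is described by four
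operations: the bracket and the cobracket of $\fa$, the action
$\fa\otimes M\to M$, and the coaction $M\to\fa\otimes M$ which encodes the
action of $L$. An \emph{acyclic expression} is a linear combination of maps
built from these operations and permutations by composition and tensor
product.

The following theorem is proved in~\cite[Part~II]{EK1},
\cite[\S\S1.4, 2.3]{EK2} and~\cite[\S4]{EK6}. A detailed account is given
in~\cite[\S\S2, 6]{ATL}.

\begin{theorem}[Etingof--Kazhdan]
\label{thm_ek}
There is a Hopf algebra $U_h(\fa)=S(\fa)[[h]]$ which acts and coacts on
$M[[h]]$ for every dimodule $M$, with the following properties.
\begin{enumerate}
\item The coaction takes values in the quantized formal group
  $A\subset U_h(\fa)$. Comodules over $A/hA$ are the smooth $L$-modules,
  and $M[[h]]$ reduces modulo $h$ to the $L$-module $M$.
\item There are isomorphisms of comodules
  $J\colon M[[h]]\otimes M'[[h]]\to(M\otimes M')[[h]]$ with $J=1+O(h)$.
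\item The coaction on the first factor followed by the action on the second
  is the operator
  \begin{equation}
  \label{eq_ekr}
    R_{12}=J_{12}^{-1}\,e^{h(c_{12}+c_{21})/2}\,J_{21}=1+hc_{12}+O(h^2).
  \end{equation}
  It satisfies $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$ on any three
  dimodules.
\item The coefficient of $h^q$ in each of these maps is given by universal
  acyclic expressions in which every term contains exactly $q$ cobrackets
  and coactions in total.
\end{enumerate}
\end{theorem}

\begin{definition}
A finite-dimensional smooth $L$-module $W$ is \emph{quantizable} if there
are a dimodule $M\supset W$ and a subcomodule $\bW\subset M[[h]]$ with a
$k[[h]]$-basis which reduces modulo $h$ to a basis of $W$.
\end{definition}

\begin{lemma}
\label{lem_closure}
Direct sums and tensor products of quantizable modules are quantizable. So
are their pull-backs along surjections $L\to L'$ of Lie bialgebras.
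\end{lemma}

\begin{proof}
Sums are obvious, and for tensor products we apply $J$. A surjection
$L\to L'$ is dual to an inclusion $\fa'\subset\fa$, and the subalgebra
$\fa'\oplus L\subset D$ maps onto the double of $L'$. For a dimodule $M'$
of $L'$ put $M=U(D)\otimes_{U(\fa'\oplus L)}M'$. It is generated by smooth
vectors, and so it is a dimodule. The inclusions $\fa'\subset\fa$ and
$M'\subset M$ commute with the four operations, hence with all acyclic
expressions. Thus $M'[[h]]$ is a subcomodule of $M[[h]]$.
\end{proof}

\subsection{Notations and conventions}

Let $V$ be a finite-dimensional complex vector space and $r(x,y)$ a
meromorphic solution of~\eqref{cybe} with values in $\End V\otimes\End V$.
We restrict $x$ and $y$ to a disc $X$ on which $(x-y)^p\,r(x,y)$ is
holomorphic for some $p\geq1$. Any sufficiently small disc around a generic
point has this property. We treat two cases simultaneously.
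\begin{itemize}
\item[(A)] The solution depends only on $x-y$, and $k=\C$.
\item[(B)] The solution is arbitrary, and $k$ is the field of meromorphic
  functions of $x\in X$.
\end{itemize}
We extend scalars in $V$ to $k$ without changing the notation. In both
cases the expansion of $(t_1-t_2)^p\,r(x+t_1,x+t_2)$ in $t_1,t_2$ has
coefficients in $k$.

Let $\cO$ be the $k$-algebra generated by the entries of $r(x,y)$ and
$r(y,x)$ and their derivatives. The product $\cO\otimes_k\cO$ embeds into
the functions of three variables by $a\otimes b\mapsto a(x,y)\,b(x,y')$.
In case~(A) this holds because $x-y$ and $x-y'$ are independent variables.
In case~(B) it follows by specializing $y$.

\subsection{The current algebra of an $r$-matrix}

Expand $r(x+t,y)$ and $r(y,x+t)$ in $t$, and apply a $k$-linear functional
$\End V\otimes\cO\to k$ to the coefficients and to the tensor factor which
belongs to $y$. The \emph{current algebra} $L\subset\End V[[t]]$ is the
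closed $k$-span of the series obtained in this way. Equivalently, a
continuous $k$-linear functional annihilates $L$ if and only if it
annihilates the first factor of $r(x+t,y)$ and the second factor of
$r(y,x+t)$. Both expansions are killed by
$\nabla=\partial_t-\partial_x$, so that $L$ is stable under $\nabla$.

\begin{lemma}
The space $L$ is a Lie bialgebra with the pointwise bracket and
\begin{equation}
\label{eq_delta}
  \delta(f)=\bigl[f(t_1)\otimes1+1\otimes f(t_2),\;r(x+t_1,x+t_2)\bigr].
\end{equation}
In particular this expression has no pole for $f\in L$.
\end{lemma}

\begin{proof}
Put $x_1=x+t$ in~\eqref{cybe}. Then
$[r_{12},r_{13}]=-[r_{12}+r_{13},r_{23}]$ has its first factor in $L$.
Likewise the second factor of $[r_{12},r_{23}]$ and the third factor of
$[r_{13},r_{23}]$ lie in $L$. These are identities over $\cO\otimes_k\cO$,
and applying two functionals gives $[L,L]\subset L$. Expanding two of the
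three variables around $x$ instead turns~\eqref{cybe} into
\begin{equation}
\label{eq_hexagon}
  (\delta\otimes\id)(r)=[r_{13},r_{23}],\qquad
  (\id\otimes\delta)(r)=[r_{13},r_{12}].
\end{equation}
Hence $\delta$ maps the spanning series, and by continuity all of $L$, to
skew elements of $L\otimes L$. The cocycle condition is clear
from~\eqref{eq_delta}. By~\eqref{eq_hexagon} the co-Jacobi identity reduces
to the Jacobi identity in the remaining factor.
\end{proof}

The values $f(0)$, $f\in L$, form a Lie algebra $\g\subset\End V$ over $k$.
It is the span of the components of $r$. The $L$-modules which factor
through $\g$ are called \emph{evaluation modules}. For any
finite-dimensional smooth $L$-module $W$ with a $k$-basis, the action of
$r(x+t_1,y+t_2)$ defines a matrix $r_W(x,y)$ on $W\otimes W$. Here the
scalars of the second factor are read as functions of $y$. We have $r_V=r$.

\section{The decomposition of the current algebra}
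\label{sect_decomp}

The ideal $\fn=[\g,\rad\g]$ is nilpotent and acts as zero on all
finite-dimensional simple $\g$-modules. The quotient
$\bar\g=\g/\fn=\bigoplus_i\fs_i\oplus\fz$ is reductive, with simple ideals
$\fs_i$ and centre $\fz$. We may assume that the $\fs_i$ are split and that
the composition factors of $V$ are absolutely simple. Indeed, in case~(B)
any finite extension of $k$ embeds into the meromorphic functions on a
smaller disc.

Put $\fn^0=\g$, $\fn^1=\fn$ and $\fn^{j+1}=[\fn,\fn^j]$ for $j\geq1$. Let
$\cN^j\subset\End V[[t]]$ be the $k[[t]]$-span of the expansions $a(x+t)$,
$a\in\fn^j$, and write $\cG=\cN^0$. In case~(A) we simply have
$\cN^j=\fn^j[[t]]$. The $\cN^j$ are $\nabla$-stable direct summands with
$[\cN^i,\cN^j]\subset\cN^{i+j}$, and $L\subset\cG$. A Chevalley basis,
completed by a basis of $\fz$, identifies $\cG/\cN^1$ with $\bar\g[[t]]$.

We denote by $\bar r$ and $\bar L$ the images of $r$ and $L$ modulo
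$\cN^1$, and by $\gr^jL\subset\cN^j/\cN^{j+1}$ the image of $L\cap\cN^j$.
The cobracket respects this filtration. On $\gr L$ it is given
by~\eqref{eq_delta} with $\bar r$ in place of $r$. We write
\begin{equation}
\label{eq_polar}
  \bar r(x+t_1,x+t_2)=\sum_{q=1}^p\frac{b_q(t_1)}{(t_1-t_2)^q}
  +\text{regular terms},\qquad b_q\in(\bar\g\otimes\bar\g)[[t_1]].
\end{equation}

\begin{lemma}
\label{lem_poles}
Only the components of $\bar r$ in $\fs_i\otimes\fs_i$ and in
$\fz\otimes\fz$ can have a pole at $x=y$. Let $\fs$ be the sum of those
$\fs_i$ for which there is one. Then $\fs[[t]]\subset\bar L$. For
$f\in\gr^jL$ with $j\geq1$ we have $[f\otimes1,b_q]=0$ for all $q$, and
$[f,\fs[[t]]]=0$.
\end{lemma}

\begin{proof}
Since~\eqref{eq_delta} is regular and $f(0)\in\g$ is arbitrary, the leading
polar coefficient of each component of $\bar r$ is $\bar\g$-invariant. This
proves the first claim, and shows that on $\fs_i\otimes\fs_i$ this
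coefficient is a multiple of the Casimir element $\Omega$. We have
$[\Omega_{12},\Omega_{13}]=-[\Omega_{12},\Omega_{23}]
=[\Omega_{13},\Omega_{23}]\neq0$. For a pole of order $q\geq1$, the most
singular terms of~\eqref{cybe} therefore give $u^q+v^q=(u+v)^q$, where
$u=x_1-x_2$ and $v=x_2-x_3$. Hence $q=1$.

Let $f\mapsto\sum_n\xi_n(f^{(n)}(0))$ be a functional which annihilates
$\bar L$, and let $\fs_i\subset\fs$. Apply it to the first factor of
$\bar r(x+t,y)$ and project the second factor to $\fs_i$. The result is
zero. But the largest $n$ with $\xi_n|_{\fs_i}\neq0$ would produce a pole
of order $n+1$ at $y=x$. The functional therefore annihilates $\fs[[t]]$,
which gives $\fs[[t]]\subset\bar L$.

For $j\geq1$, the component of $\delta(f)$ in $\gr^jL\otimes\bar L$ is
$[f(t_1)\otimes1,\bar r]$. It is regular, and so $[f\otimes1,b_q]=0$
by~\eqref{eq_polar}. For $q=1$ we project the second factor to $\fs_i$ and
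obtain the last claim.
\end{proof}

We shall use one result on cohomology~\cite{GL}. Let $\fs_i$ have the
highest root $\theta$. Then $H_2(t\fs_i[t])$ is the sum of the simple
$\fs_i$-modules with highest weights $2\theta-\alpha$, where $\alpha$ runs
over the simple roots not orthogonal to $\theta$. For $\ssl_2$ the weight is
$2\theta$ instead. All these weights take a value of at least $3$ on the
coroot $\theta^\vee$. If $E$ is a finite-dimensional $\fs_i$-module on
which $t\fs_i[[t]]$ acts as zero, the Hochschild--Serre formula gives the
continuous cohomology
\begin{equation}
\label{eq_gl}
  H^2(\fs_i[[t]],E)=\Hom_{\fs_i}\bigl(H_2(t\fs_i[t]),E\bigr).
\end{equation}
In particular $H^2(\fs[[t]],k)=0$.

\begin{proposition}
\label{prop_split}
Let $K$ be the kernel of the projection $L\to\fs[[t]]$. There is a
$\nabla$-stable ideal $I$ with $L=I\oplus K$. Both $L/K$ and $L/I$ are
quotient Lie bialgebras of $L$.
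\end{proposition}

\begin{proof}
Let $P\subset L$ be the preimage of the ideal $\fs[[t]]\subset\bar L$, and
put $K^j=K\cap\cN^j$. Lemma~\ref{lem_poles} gives $[P,K^j]\subset K^{j+1}$
for $j\geq1$, and for $j=0$ this is obvious. A sufficiently deep term $C$
of the lower central series of $P$ therefore commutes with $K$. As
$\fs[[t]]$ is perfect, $C$ still maps onto $\fs[[t]]$, and the kernel
$C\cap K$ is central in $C$. This central extension splits
by~\eqref{eq_gl}. Hence $I=[C,C]$ maps isomorphically onto $\fs[[t]]$. It
is a $\nabla$-stable ideal because $P$ is.

Formula~\eqref{eq_delta} shows that $K$ is a coideal. Since $I$ is perfect,
the cocycle condition gives $\delta(I)\subset I\otimes L+L\otimes I$.
\end{proof}

\section{The tame part of the current algebra}
\label{sect_tame}

\subsection{Filtered Lie bialgebras}

\begin{definition}
Let $\epsilon\in\{0,1\}$. A \emph{tame filtration of degree $\epsilon$} on
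a Lie bialgebra $L$ is a chain $L=L^{(0)}\supset L^{(1)}\supset\cdots$ of
open subspaces which form a basis of neighbourhoods of zero and satisfy
\begin{equation}
  [L^{(i)},L^{(j)}]\subset L^{(i+j)},\qquad
  \delta(L^{(n)})\subset\sum_{i+j=n+\epsilon}L^{(i)}\otimes L^{(j)}.
\end{equation}
\end{definition}

\begin{proposition}
\label{prop_ado}
Let $L$ be any Lie bialgebra with a tame filtration. For every $N\geq1$
there is a quantizable module $W$ whose kernel lies in $L^{(N)}$ and on
which $L^{(1)}$ acts nilpotently.
\end{proposition}

\begin{proof}
Let $\fa_j\subset\fa$ be the annihilator of $L^{(j+1)}$, with the
convention $L^{(d)}=L$ for $d\leq0$. It is finite-dimensional, and zero for
$j<0$. We have $[\fa_i,\fa_j]\subset\fa_{i+j-\epsilon}$. Put
\begin{equation}
  D^d=L^{(d)}\oplus\fa_{\epsilon-d},\qquad d\in\mathbb Z .
\end{equation}
Take $f\in L^{(d)}$, $d\geq0$, and $\xi\in\fa_j$. Up to signs, the two
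components of $[f,\xi]$ are the functionals $f'\mapsto\xi([f,f'])$ and
$\xi'\mapsto f([\xi,\xi'])$. They lie in $\fa_{j-d}$ and in
$L^{(d-j+\epsilon)}$. Consequently $[D^d,D^e]\subset D^{d+e}$ for all
$d,e$.

The Lie algebra $D^0/D^N$ is finite-dimensional, and $D^1/D^N$ is a
nilpotent ideal in it. By Ado's theorem~\cite[Ch.~I, \S7]{Bou} it has a
faithful finite-dimensional module $E$ on which this ideal acts
nilpotently. A product of elements of $D^0$ acts as zero on $E$ as soon as
$\dim E$ of its factors lie in $D^1$ or one of them lies in $D^N$. In
particular all such products of total degree at least $\nu=N\dim E$ act as
zero.

Let $M=U(D)\otimes_{U(D^0)}E$, and let $M_n$ be the span of the vectors
\begin{equation}
  y_1\cdots y_l\,e,\qquad e\in E,\quad y_i\in D^{d_i},\quad
  d_1+\cdots+d_l\geq-n .
\end{equation}
Then $D^dM_n\subset M_{n-d}$. Commutators do not lower the total degree, so
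we may assume that the factors of negative degree stand on the left and lie
in $\fa$. If their total degree is $-j$, the other factors have total
degree at least $j-n$, and the vector vanishes unless $j<n+\nu$. Hence
$M_n$ is finite-dimensional for all $n$, and zero for $n\leq-\nu$. It
follows that $M$ is a dimodule.

All four operations respect the increasing filtrations $(\fa_j)$ and
$(M_n)$, and the bracket and the action even lower them by $\epsilon$.
Every acyclic expression thus respects them as well. The filtration of
$S(\fa)$ is non-negative, and so the quantum coaction maps $M_0[[h]]$ into
$(S(\fa)\otimes M_0)[[h]]$. This shows that $W=M_0$ is quantizable. It
contains $E$, and $L^{(1)}M_n\subset M_{n-1}$.
\end{proof}

\begin{remark}
The module $E$ itself need not be stable under the quantum coaction. The
passage from $E$ to $M_0$ is the enlargement which absorbs the anomaly.
\end{remark}

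\subsection{The filtration of $L/I$}

A pole of $r$ lowers the order of vanishing at $t=0$, so the $t$-adic
filtration need not be tame. On $L/I$, however, each such loss comes with a
gain in the filtration by the $\cN^j$.

\begin{proposition}
\label{prop_tame}
The Lie bialgebra $L/I\cong K$ has a tame filtration of degree $0$ with
$K^{(1)}=\{f\in K: f(0)\in\fn\}$.
\end{proposition}

\begin{proof}
Let $\pi\colon L\to K$ be the projection along $I$. The cobracket of $K$ is
$\delta_K=(\pi\otimes\pi)\delta$. We equip $K\subset\cG$ and
$\gr^jK=K^j/K^{j+1}\subset\cN^j/\cN^{j+1}$ with the order of vanishing at
$t=0$, and their tensor products with the total order.

On $\gr K$ neither the bracket nor the cobracket lowers the order. For the
bracket this is clear. The polar terms in~\eqref{eq_polar} do not
contribute to the cobracket, by Lemma~\ref{lem_poles} for $j\geq1$, and
because $\gr^0K$ commutes with $\fs\oplus\fz$ for $j=0$. Finally $\gr\pi$
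just deletes the component in $\fs[[t]]$.

In order to compare $K$ with $\gr K$, we use $\nabla$. The continuous duals
of $\cG$ and $\cN^j/\cN^{j+1}$ are finitely generated modules over the ring
$k[\nabla]$ of differential operators, and the filtrations dual to the
order are good filtrations. Good filtrations induce good filtrations on
submodules and quotients, and any two on the same module differ by a
bounded shift. This has two consequences. First, $\pi$ lowers the order by
a bounded amount, since it commutes with $\nabla$. Second, the order on
$\gr^jK$ differs by a bounded amount from the quotient filtration induced
from $K^j$.

We can therefore choose continuous linear sections $\gr^jK\to K^j$ which
lower the order by a bounded amount. Their sum is an isomorphism
$\sigma\colon\gr K\to K$. Its inverse is computed in finitely many steps
$j=0,1,\ldots$ by projecting to $\gr^jK$ and subtracting the section, so it
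also lowers the order by a bounded amount. Moreover $\delta$ lowers the
order by at most $p$.

Now transport the bracket and $\delta_K$ to $\gr K$ by $\sigma$. They equal
the graded operations plus terms which raise the total degree $j$ by at
least $1$ and lower the order by at most some constant $\kappa\geq1$. The
required filtration is
\begin{equation}
  K^{(n)}=\sigma\Bigl(\bigoplus_j\,
  \{f\in\gr^jK:\ f\text{ has order}\geq n-\kappa j\}\Bigr).
\end{equation}
\end{proof}

\section{The semisimple part of the current algebra}
\label{sect_simple}

For $\fs[[t]]$ we use obstruction theory. In the case of the Yangian, the
role of $H^2$ and the modules below are due to Drinfel'd~\cite{Dr85}, see
also~\cite{CWY}. We need a version which does not depend on the cobracket.

\begin{lemma}
\label{lem_h2}
Let $L$ be any Lie bialgebra and $W$ a finite-dimensional smooth module
with $H^2(L,\End W)=0$. Then $W$ is quantizable.
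\end{lemma}

\begin{proof}
The smooth vectors of the $D$-module $\Hom_{U(\fa)}(U(D),k)=U(L)^*$ form a
dimodule. As an $L$-module it is the union of the coinduced modules
$U(L/L')^*$ over all open ideals $L'$. We embed $W$ into a finite sum $M$
of copies of this dimodule. Shapiro's lemma gives $H^i(L,\Hom(W,M))=0$ for
$i>0$, and hence
\begin{equation}
\label{eq_ext}
  H^1(L,\Hom(W,M/W))=H^2(L,\End W)=0 .
\end{equation}
Suppose that $W$ has been lifted to a subcomodule of $M[[h]]/h^n$ which is
free over $k[h]/h^n$. Let $Q$ be its preimage in $M[[h]]/h^{n+1}$. Then
$Q/hQ$ is an extension of $W$ by $M/W$, which splits by~\eqref{eq_ext}. The
preimage in $Q$ of a splitting is a free lift modulo $h^{n+1}$. The limit
of these lifts is $\bW$.
\end{proof}

\begin{proposition}
\label{prop_simple}
Let $\fs_i[[t]]$ carry any Lie bialgebra structure, and let $N\geq1$. There
is a quantizable module whose kernel lies in $t^N\fs_i[[t]]$, on which
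$t\fs_i[[t]]$ acts nilpotently, and which is faithful for the simply
connected group of $\fs_i$.
\end{proposition}

\begin{proof}
We first find a module $W$ with $H^2(\End W)=0$ for $N=1$. If
$\fs_i\neq E_8$, let $W$ be the sum of the simple modules whose highest
weight takes the value $1$ on $\theta^\vee$. These include all minuscule
modules and the smallest non-trivial modules of $F_4$ and $G_2$, so that
$W$ is faithful. The weights of $\End W$ take values at most $2$ on
$\theta^\vee$, and~\eqref{eq_gl} gives $H^2(\End W)=0$.

For $E_8$ let $W=\fs_i\oplus k$. The element $at$, $a\in\fs_i$, maps
$1\in k$ to $a$ and annihilates $\fs_i$, and $t^2\fs_i[[t]]$ acts as zero.
The module $\End W$ has a filtration with the successive quotients
$\Hom(k,\fs_i)$, $\End\fs_i\oplus k$ and $\Hom(\fs_i,k)$. The first and the
last have no $H^2$ by~\eqref{eq_gl}. Here $H_2(t\fs_i[t])$ is the kernel of
the bracket $\Lambda^2\fs_i\to\fs_i$. It is simple and occurs once in
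$\End\fs_i$, so the middle quotient has a one-dimensional $H^2$. Consider
the $1$-cocycle $at\mapsto(a,\cdot)$ with values in $\Hom(\fs_i,k)$, which
vanishes on the other powers of $t$. The connecting homomorphism maps it to
a $2$-cocycle whose component in $\End\fs_i$ is
\begin{equation}
  at\wedge bt\mapsto a\,(b,\cdot)-b\,(a,\cdot).
\end{equation}
This does not vanish on $H_2(t\fs_i[t])$. The connecting homomorphism is
thus surjective, and $H^2(\End W)=0$.

For general $N$, let $f(t)$ act on $W[z]/z^N$ as $f(t+z)$. The kernel lies
in $t^N\fs_i[[t]]$. The endomorphisms of this module form an iterated
extension of copies of $\End W$, so Lemma~\ref{lem_h2} applies.
\end{proof}

\section{The quantum $R$-matrix}
\label{sect_R}

From now on $L$ is again the current algebra of $r$.

\subsection{The factorization}

The following construction is a variant for dimodules of the factored Lie
bialgebras of~\cite[\S1.7]{EK3}. We call $r$ \emph{unitary} if
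$r_{21}(y,x)=-r_{12}(x,y)$, and $R$ unitary if $R_{21}(y,x)R_{12}(x,y)=1$.

\begin{proposition}
\label{prop_R}
For every quantizable module $W$ there is a solution
$R=1+h\,r_W+O(h^2)$ of~\eqref{qybe} on $W$. Its coefficients are
polynomials in the entries of $r(x,y)$, their derivatives, and elements of
$k$ taken at $x$ and at $y$. It is unitary if $r$ is.
\end{proposition}

\begin{proof}
Embed $k$ into the field of meromorphic functions of $x_1,x_2,x_3$ by
$x\mapsto x_i$. An index $i$ denotes the corresponding extension of
scalars. For $i<j$ we have
$r_{ij}=r(x_i+t_i,x_j+t_j)\in L_i\otimes L_j$. Let $\rho$ be the sum of
these three elements minus their flips, a skew element of the tensor square
of $\mathbf L=L_1\oplus L_2\oplus L_3$. It satisfies
\begin{equation}
  [\rho_{12},\rho_{13}]+[\rho_{12},\rho_{23}]+[\rho_{13},\rho_{23}]
  =(\delta\otimes\id)(\rho)+\text{cyclic permutations}.
\end{equation}
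Indeed, both sides are totally skew. The component in
$L_1\otimes L_2\otimes L_3$ is~\eqref{cybe}, those in
$L_i\otimes L_i\otimes L_j$, $i\neq j$, are~\eqref{eq_hexagon}, and those
in $L_i^{\otimes3}$ vanish. This is the condition for $\rho$ to be a
classical twist~\cite{Dr90}. Thus
$f\mapsto\delta(f)+[f\otimes1+1\otimes f,\rho]$ is a new cobracket on
$\mathbf L$. The double is still $D_1\oplus D_2\oplus D_3$, and its
canonical element is the sum of $\rho$ and those of the $D_i$.

Let $\bW\subset M[[h]]$ quantize $W$. The projection to $D_i$ makes $M_i$ a
dimodule for $\mathbf L$. Theorem~\ref{thm_ek} gives operators $R_{ij}$ on
$(M_i\otimes M_j)[[h]]$ which satisfy~\eqref{qybe}, and
$R_{ij}=1+h\,r_{ij}+O(h^2)$ for $i<j$.

The projections of $\mathbf L$ to $L_i$ and to the twisted sum
$L_i\oplus L_j$ are maps of Lie bialgebras. Their transposes commute with
the actions and coactions on $M_i$, respectively on $M_i$ and $M_j$. By
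part~4 of Theorem~\ref{thm_ek}, the quantum coaction on $M_i[[h]]$ is
therefore the original one. For the same reason $R_{ij}=R(x_i,x_j)$, $i<j$,
for a single function $R$ whose coefficients have the stated form.

Since $R_{ij}$ coacts on $M_i$ and acts on $M_j$, it preserves
$\bW_i\otimes M_j$. Likewise $R_{ji}$ preserves $M_i\otimes\bW_j$, and so
does its inverse because $R_{ji}=1+O(h)$. The symmetric part of the
canonical element vanishes on $M_i\otimes M_j$. Hence~\eqref{eq_ekr} says
that $J$ is a factorizing twist,
\begin{equation}
\label{eq_factor}
  R_{ij}=J_{ij}^{-1}J_{ji}=R_{ji}^{-1}.
\end{equation}
It follows that $R_{ij}$ preserves $\bW_i\otimes\bW_j$. Its restriction,
written in a basis of $\bW$, is the required solution. If $r$ is unitary,
$\rho$ does not depend on the ordering of the points, and~\eqref{eq_factor}
is the unitarity of $R$.
\end{proof}

\subsection{Existence of the $R$-matrix for a given representation}

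Let $\cT$ be the class of subquotients of those quantizable modules all of
whose composition factors are evaluation modules. By
Lemma~\ref{lem_closure} it is closed under sums, tensor products and
subquotients.

\begin{proposition}
\label{prop_V}
The module $V$ belongs to $\cT$.
\end{proposition}

\begin{proof}
We begin with three kinds of modules in $\cT$.

(a) By Propositions~\ref{prop_ado}, \ref{prop_tame} and~\ref{prop_simple},
the quotients $L/I$ and $L/K$ have quantizable modules with arbitrarily
small kernels. Their composition factors are evaluation modules. As
$L=I\oplus K$, the class $\cT$ contains a module whose kernel acts as zero
on $V$.

(b) A non-zero continuous character $\chi\colon L\to k$ is a surjection of
Lie bialgebras, and a one-dimensional Lie algebra has no $H^2$. By
Lemma~\ref{lem_h2}, $\cT$ contains all one-dimensional evaluation modules
and all modules
$f\mapsto\bigl(\begin{smallmatrix}0&\chi(f)\\0&0\end{smallmatrix}\bigr)$.

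(c) Every finite-dimensional simple $\fs_i$-module lies in $\cT$. For
$\fs_i\subset\fs$ it occurs in a tensor power of the module of
Proposition~\ref{prop_simple}. Otherwise the component of $\bar r$ in
$\fs_i\otimes\fs_i$ is regular. Then the evaluation $L\to\fs_i$ is a
surjection of Lie bialgebras, and Lemma~\ref{lem_h2} applies by Whitehead's
lemma. Together with (b), this shows that $\cT$ contains the composition
factors of $V$.

Let $W$ be the sum of the module in (a) and the composition factors of $V$,
and let $\fl$ be the image of $L$ in $\End W$. We add to $W$ the
two-dimensional modules in (b) for a basis of the characters of $\fl$. Then
$W\in\cT$ is a faithful $\fl$-module, and $V$ is an $\fl$-module as well.

Let $G\subset GL(V\oplus W)$ be the smallest algebraic group whose Lie
algebra contains $\fl$. It is connected, and $[G,G]$ has the Lie algebra
$[\fl,\fl]$, see~\cite[\S7]{Bor}. Let $U$ be the kernel of $G\to GL(W)$. It
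acts trivially on the composition factors of $V$, and so it is unipotent.
An additive character of $G$ is determined by its differential on $\fl$.
Hence it is a linear combination of those which occur in $W$, and it
vanishes on $U$. Since $G/[G,G]$ is the product of a torus and a vector
group, we conclude that $U\subset[G,G]$. The Lie algebra of $U$ then lies
in $\fl$, which acts faithfully on $W$. Thus $U=1$.

As $W$ is a faithful $G$-module, $V$ is a subquotient of a sum of modules
$W^{\otimes a}\otimes(\det W)^{-b}$. All of these belong to $\cT$.
\end{proof}

\begin{theorem}
\label{thm_main}
Let $r(x,y)$ be any meromorphic solution of the classical Yang--Baxter
equation on a finite-dimensional space $V$, and let $\g$ be the Lie algebra
spanned by its components.
\begin{enumerate}
\item There are a finite-dimensional module $W$ over the current algebra,
  having $V$ as a subquotient, and a solution of the quantum Yang--Baxter
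  equation on $W$ which is a power series
  \begin{equation}
    R(x,y)=1+h\,r_W(x,y)+O(h^2).
  \end{equation}
\item There are a finite-dimensional completely reducible $\g$-module $V'$,
  an integer $m\geq1$, and a solution of the quantum Yang--Baxter equation
  on $V\oplus V'$ which is a power series
  \begin{equation}
    R(x,y)=1+\hbar^m\,r_{V\oplus V'}(x,y)+O(\hbar^{m+1}).
  \end{equation}
\end{enumerate}
All coefficients are meromorphic for $x,y$ in a common disc. If $r$ depends
only on $x-y$, they are polynomials in the entries of $r(x-y)$ and their
derivatives. If $r$ is unitary, so is $R$.
\end{theorem}

\begin{proof}
The first part follows from Propositions~\ref{prop_R} and~\ref{prop_V}. For
the second, choose a chain of submodules
$0=W_0\subset\cdots\subset W_{l+1}=W$ in which one quotient is $V$ and the
others are simple. These are evaluation modules, and we call their sum
$V'$. In an adapted basis, let $\Gamma$ act as $\hbar^{-i}$ on the $i$-th
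block. Put $m=2l+1$ and $h=\hbar^m$, and conjugate $R$ by
$\Gamma\otimes\Gamma$. This preserves~\eqref{qybe} and unitarity. The
diagonal blocks of $r_W$, which form $r_{V\oplus V'}$, are unchanged, and
its other blocks acquire positive powers of $\hbar$. The terms $O(h^2)$
become $O(\hbar^{2m-2l})=O(\hbar^{m+1})$.
\end{proof}

\subsection{Polynomial $R$-matrices}

\begin{theorem}
\label{thm_poly}
Suppose that $r$ depends only on $x-y$ and takes values in
$\fm\otimes\g+\g\otimes\fm$ for a nilpotent ideal $\fm\subset\g$. There are
a finite-dimensional $L$-module $W$ whose kernel lies in $t\g[[t]]$, and a
solution $R=1+h\,r_W+O(h^2)$ of~\eqref{qybe} which is a polynomial in $h$,
the entries of $r$ and their derivatives.
\end{theorem}

\begin{proof}
Let $\fm^0=\g$ and let $\fm^j$, $j\geq1$, be the lower central series of
$\fm$. Give $t^n\fm^j$ the degree $n+(p+1)j$. Then $r(t_1-t_2)$ has degree
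at least $1$, and the induced filtration of $L$ is tame of degree $1$. We
take $W=M_0$ from Proposition~\ref{prop_ado} for large $N$.

The twist $\rho$ in Proposition~\ref{prop_R} also has degree at least $1$.
For the twisted Lie bialgebra and the dimodules $M_i$, every bracket and
every action therefore lowers the increasing filtrations by at least $1$,
while cobrackets and coactions respect them. Each term of the coefficient
of $h^q$ in $R$ has two inputs, two outputs, and $q$ cobrackets and
coactions. It thus contains $q$ brackets and actions, and lowers the
filtration of $M\otimes M$ by $q$. This filtration is bounded below, so the
coefficient vanishes on $W\otimes W$ for large $q$.
\end{proof}

\begin{corollary}
Let $\g$ be a finite-dimensional complex Lie algebra without simple ideals,
and let $\Omega$ be the Casimir element of a non-degenerate invariant
symmetric form. There is a finite-dimensional $\g[[t]]$-module, faithful
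for $\g$, in which $\Omega/u$ has a unitary quantization that is a
polynomial in $h$ and $1/u$.
\end{corollary}

\begin{proof}
Let $\fm$ be the largest nilpotent ideal and $\fc$ its centralizer. The
ideal $[\fc,\rad\fc]$ lies in $\fc\cap\fm$, which is central in $\fc$.
Hence $\rad\fc$ is nilpotent, lies in $\fm$, and is central in $\fc$. Thus
$[\fc,\fc]$ is a semisimple ideal of $\g$ and must vanish, so that
$\fc\subset\fm$. Invariance of the form gives $\fm^\perp\subset\fc$.
Therefore $\fm^\perp$ is isotropic, which means that
$\Omega\in\fm\otimes\g+\g\otimes\fm$. We now apply Theorem~\ref{thm_poly}
in any faithful representation $V$.
\end{proof}

\section{Conclusion and outlook}
\label{sect_conclusion}

We have shown that the obstruction to quantizing a classical $r$-matrix in
a given representation can always be removed by adding finitely many
states. Up to such an enlargement, the classical Yang--Baxter equation is
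the only condition on the leading term of a matrix solution of the quantum
equation. The $R$-matrix arises in factorized form, as it does for
$Y(\ssl_2)$ in~\cite{Pf}. The twist in~\eqref{eq_factor}, however, acts on
an infinite-dimensional dimodule, and we have only shown that $R$ preserves
the finite-dimensional subspace.

Three questions remain open. We do not know whether $R$ can always be
chosen to converge in $h$. The proof gives no useful bound on $\dim V'$.
Finally, Proposition~\ref{prop_split} uses the Levi structure of ordinary
Lie algebras, and so the case of Lie superalgebras requires a different
argument.

\end{document}
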